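\documentclass{lipics-v2021}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\hideLIPIcs
\nolinenumbers

\title{A Simpler Algorithm for the Fréchet Distance under Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{fact}[theorem]{Fact}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\trans}{\mathcal{T}}
\newcommand{\df}[1]{d_{\mathcal{F}}(#1)}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi$ and $\sigma$ be polygonal curves with $n$ vertices in total, let
$\delta\ge0$, and let $\trans$ be a rationally parameterized class of
transformations with $k$ degrees of freedom. Buchin, Buchin, Huang, Nusser and
Wong showed how to decide in $\Oh(n^{3k+4/3}\log^2 n)$ time whether some
$\tau\in\trans$ brings $\sigma$ within Fréchet distance $\delta$ of $\pi$.

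We give a short proof of their theorem that uses neither an arrangement nor a
grid reachability data structure. It also yields the better running time
$\Oh(n^{3k}\log^2 n)$, which is $\Oh(n^6\log^2 n)$ for translations in the
plane. The idea is to search for a barrier in the freespace diagram instead of
a path. Reachability in the resulting graph is described by two topological
orders.
\end{abstract}

\section{Introduction}

Two curves of the same shape may be far apart because they were recorded at
different positions, orientations or scales. In shape matching, one therefore
transforms one of the curves before comparing them. For the Fréchet distance
$d_{\mathcal F}$, this leads to the following decision problem. Given polygonal
curves $\pi$ and $\sigma$ with $n$ vertices in total, a number $\delta\ge0$ and
a class $\trans$ of transformations, is there a $\tau\in\trans$ with
$\df{\pi,\tau(\sigma)}\le\delta$?

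For translations in the plane, Efrat, Indyk and Venkatasubramanian~\cite{EIV}
gave an $\tOh(n^{10})$ time algorithm,\footnote{The notation $\tOh$ suppresses
polylogarithmic factors.} and Alt, Knauer and Wenk~\cite{AKW} gave an
$\Oh(n^8)$ time algorithm. Wenk~\cite{Wenk} treated all rationally
parameterized classes with $k$ degrees of freedom in $\tOh(n^{3k+2})$ time, by
spending quadratic time on each face of an arrangement in the parameter space.

To our knowledge, the best bound so far is $\Oh(n^{3k+4/3}\log^2n)$, due to
Buchin, Buchin, Huang, Nusser and Wong~\cite{BBHNW}. They refine the freespace
diagram into a graph and pad this graph with placeholders to a
$\Theta(n^2)\times\Theta(n^2)$ grid. They then walk through the arrangement and
simulate each type of event by switching grid vertices on and off. The
resulting updates are processed by the offline grid reachability data structure
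of Bringmann, K\"unnemann and Nusser~\cite{BKNgrid}.

\paragraph*{Our Contribution}
We give a simpler proof of the theorem of Buchin et al., and obtain the
stronger bound $\Oh(n^{3k}\log^2n)$ (Theorem~\ref{thm:main}). The proof has
three steps.
\begin{enumerate}
\item The Fréchet distance exceeds $\delta$ exactly when a certain
  \emph{barrier graph} on the $n\times n$ grid points has an $st$-path. Each
  geometric predicate controls one edge, so every event is just an insertion or
  a deletion.
\item Reachability in a barrier graph is determined by two topological orders.
  We can therefore shrink the graph to the vertices involved in the next few
  updates. Doing so recursively costs $\Oh(\log^2n)$ time per update, which
  solves the problem along any curve in the parameter space.
\item By induction on the dimension, it suffices to search $\Oh(n^{3k-3})$ such
  curves.
\end{enumerate}
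Besides elementary graph algorithms, we use only the freespace characterization
of Alt and Godau and textbook facts on semi-algebraic sets of constant
complexity. We make no general position assumption.

Several ingredients come from earlier work. Barriers are a combinatorial form
of the NO-certificates of Bringmann, K\"unnemann and Nusser~\cite{BKNdog}, and
the description of a matching by predicates along a sequence of cells follows
Afshani and Driemel~\cite{AD}. Lemma~\ref{lem:between} is a directed form of
the umbrella-free property of cocomparability orderings~\cite{KS}. Its link to
orders of dimension two goes back to Dushnik and Miller~\cite{DM}, and
Kameda~\cite{Kameda} described reachability in planar $st$-graphs by two
labels. Sparse graphs for dominance relations are standard, see
e.g.~\cite{BBGRWY}. Halving an update sequence while shrinking the graph is
Eppstein's technique~\cite{Eppstein}. Karczmarz and W{\l}odarczyk~\cite{KW}
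recently used repeated compression for offline reachability in $N$-vertex
planar digraphs, with $\tOh(N^{0.49})$ time per operation. Finally, moving a
feasible transformation until a predicate becomes tight is the idea
behind~\cite{AKW,Wenk}. What we add is the observation that barrier graphs are
umbrella-free, and that this allows them to be compressed again and again in
near-linear time.

\paragraph*{Structure}
Section~\ref{sec:prelim} fixes notation and states the facts that we cite.
Sections~\ref{sec:barrier}, \ref{sec:offline} and~\ref{sec:trans} carry out the
three steps in turn.

\section{Preliminaries}\label{sec:prelim}

A polygonal curve with $n$ vertices is a map $[1,n]\to\reals^d$ that is affine
on each interval $[i,i+1]$. By repeating last vertices, we may assume that
$\pi$ and $\sigma$ both have exactly $n\ge2$ vertices. Their Fréchet distance is
\[
  \df{\pi,\sigma}=\inf_{\alpha,\beta}\ \max_{\lambda\in[0,1]}
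  \lVert\pi(\alpha(\lambda))-\sigma(\beta(\lambda))\rVert,
\]
where $\alpha,\beta$ range over the increasing bijections $[0,1]\to[1,n]$. A
point $(x,y)\in[1,n]^2$ is \emph{free} if
$\lVert\pi(x)-\sigma(y)\rVert\le\delta$. The \emph{freespace diagram} divides
$[1,n]^2$ into the \emph{cells} $[i,i+1]\times[j,j+1]$. A path in the diagram
is \emph{monotone} if neither coordinate decreases along it.

\begin{fact}[Alt and Godau~\cite{AG}]\label{fact:AG}
The free points of each cell form a closed convex set. Moreover,
$\df{\pi,\sigma}\le\delta$ if and only if a monotone path of free points leads
from $(1,1)$ to $(n,n)$.
\end{fact}

A class $\trans=\{\tau_z: z\in\reals^k\}$ is \emph{rationally parameterized
with $k\ge1$ degrees of freedom}~\cite{Wenk} if $\tau_z(v)=A(z)v+c(z)$, where
each entry of the matrix $A(z)$ and of the vector $c(z)$ is a quotient of
polynomials in $z$ of constant degree, with a denominator that vanishes nowhere
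on $\reals^k$. As usual, $d$ and $k$ are constants and we compute on a real RAM.

We call a set \emph{simple} if it is given by a first-order formula over the
reals of constant size, whose polynomials have constant degree. Intersections,
differences, closures and coordinate projections of simple sets are simple. A
\emph{patch} is a nonempty connected simple subset of $\reals^k$ which, if its
dimension is at most one, projects injectively to some coordinate axis. The
cells of a cylindrical algebraic decomposition are patches, which gives the
first item below.

\begin{fact}[{\cite[Chapters 5 and 11]{BPR}, \cite[Proposition 2.8.13]{BCR}}]
\label{fact:sa}
\leavevmode
\begin{enumerate}
\item In $\Oh(1)$ time, a simple subset of $\reals^k$ can be partitioned into
  $\Oh(1)$ patches. We also obtain the dimension of each patch and a sample
  point, which is itself a patch.
\item A simple subset of $\reals$ consists of $\Oh(1)$ points and intervals.
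  Their endpoints can be computed, as real algebraic numbers over the input,
  and compared in $\Oh(1)$ time.
\item Every nonempty semi-algebraic set $Z$ satisfies
  $\dim(\cl Z\setminus Z)<\dim Z$.
\end{enumerate}
\end{fact}

Graphs are directed. We write $u\reach v$ if there is a path from $u$ to $v$,
possibly of length zero. The \emph{size} of a graph is its number of vertices
plus its number of edges.

\section{From freespace reachability to barrier reachability}\label{sec:barrier}

In this section the curves are fixed. For an integer $i$, call the point
$(i,y)$ \emph{admissible} if it is free, where for $i=1$ we also require $y=1$,
and for $i=n$ we also require $y=n$. The admissible points on a vertical side
of a cell form a closed, possibly empty, interval. For integers $1\le i,j<n$
and $1\le p\le q\le n$, we define two predicates:
\begin{align*}
R(j,p,q)&:\quad (p,y)\text{ and }(q,y')\text{ are admissible for some }
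  j\le y\le y'\le j+1,\\
C(i,p,q)&:\quad (x,p)\text{ and }(x',q)\text{ are free for some }
  i\le x\le x'\le i+1.
\end{align*}

\begin{definition}
A \emph{barrier graph} has vertex set $V=\{1,\dots,n\}^2$. It contains all
\emph{permanent edges} $(i,j)\to(i+1,j)$ and $(i,j+1)\to(i,j)$, and any subset
of the $\Oh(n^3)$ \emph{optional edges}, which are
\begin{itemize}
\item the \emph{row edges} $(p,j)\to(q,j+1)$ with $p\le q$, and
\item the \emph{column edges} $(i+1,q)\to(i,p)$ with $p\le q$.
\end{itemize}
The barrier graph $G(\pi,\sigma)$ contains such a row edge if and only if
$R(j,p,q)$ is false, and such a column edge if and only if $C(i,p,q)$ is false.
We put $s=(1,1)$ and $t=(n,n)$.
\end{definition}

Informally, a monotone path has a lower side and an upper side, and we assign
$s$ to the former and $t$ to the latter. An edge $u\to v$ records that if $u$
is on the lower side, then so is $v$. An $st$-path is thus an obstruction, and
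we show that it is the only kind.

\begin{lemma}\label{lem:barrier}
We have $\df{\pi,\sigma}\le\delta$ if and only if $G(\pi,\sigma)$ has no
$st$-path.
\end{lemma}
\begin{proof}
There is no $st$-path if and only if some set $L\subseteq V$ contains $s$,
avoids $t$ and is left by no edge. The sets that contain $s$, avoid $t$ and are
left by no permanent edge are exactly the staircases
\[
  L=\{(i,j)\in V: j\le h_i\}\quad\text{with integers}\quad
  1\le h_1\le\dots\le h_n\le n-1.
\]
The row edge $(p,j)\to(q,j+1)$ leaves $L$ if and only if $h_p=h_q=j$. The
column edge $(i+1,q)\to(i,p)$ leaves $L$ if and only if $h_i<p$ and
$q\le h_{i+1}$. So there is no $st$-path if and only if some staircase satisfies
\begin{align}
 R(j,p,q)&\quad\text{whenever } p\le q \text{ and } h_p=h_q=j,\label{eq:row}\\
 C(i,p,q)&\quad\text{whenever } h_i<p\le q\le h_{i+1}.\label{eq:col}
\end{align}
We show that such a staircase exists if and only if there is a monotone path as
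in Fact~\ref{fact:AG}.

Given the path, choose a point $(i,y_i)$ on it for each $i$, with $y_1=1$ and
$y_n=n$. These points are admissible and $y_1\le\dots\le y_n$. Put
$h_i=\min\{\lfloor y_i\rfloor,n-1\}$. Then $y_p$ and $y_q$
witness~\eqref{eq:row}. In the situation of~\eqref{eq:col} we have
$y_i\le p\le q\le y_{i+1}$. So the subpath from $(i,y_i)$ to $(i+1,y_{i+1})$
visits the heights $p$ and $q$ in this order, which gives $C(i,p,q)$.

Conversely, suppose that \eqref{eq:row} and~\eqref{eq:col} hold. Let
$a_i\in[h_i,h_i+1]$ be smallest such that $(i,a_i)$ is admissible; it exists by
$R(h_i,i,i)$. Put
\[
  y_i=\max\{a_p: p\le i,\ h_p=h_i\}.
\]
If the maximum is attained at $p$, then $R(h_i,p,i)$ gives an admissible point
$(i,y')$ with $a_i\le y_i\le y'\le h_i+1$. By convexity, $(i,y_i)$ is
admissible. In particular, $y_1=1$ and $y_n=n$. The same argument applied
to~\eqref{eq:col} gives, for each $i<n$, free points $(x_j,j)$ for
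$h_i<j\le h_{i+1}$, with $x_j\in[i,i+1]$ nondecreasing in $j$. Join $(i,y_i)$
to $(i+1,y_{i+1})$ by segments through these points, in order of increasing
$j$. Each segment is monotone and connects two free points of one cell, so it
is free. Together, the segments form the required path.
\end{proof}

We order $V$ row by row: $(i,j)\prec(i',j')$ if $j<j'$, or if $j=j'$ and
$i<i'$. A vertex $w$ is \emph{between} $u$ and $v$ if $u\prec w\prec v$ or
$v\prec w\prec u$. The next lemma is the only structural property of barrier
graphs that we need.

\begin{lemma}\label{lem:between}
In any barrier graph, if $u\reach v$ and $w$ is between $u$ and $v$, then
$u\reach w$ or $w\reach v$.
\end{lemma}
\begin{proof}
A path from $u$ to $v$ either visits $w$ or has an edge with $w$ between its
ends. It therefore suffices to consider a single edge $u\to v$. By permanent
edges, each vertex reaches all vertices that lie weakly below it and weakly to
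its right.

No vertex is between the ends of an edge $(i,j)\to(i+1,j)$. For a row edge, $w$
is either to the right of $u$ in the row of $u$, and then $u\reach w$, or to
the left of $v$ in the row of $v$, and then $w\reach v$. Every other edge has
the form $(i',q)\to(i,p)$ with $p\le q$ and $i'\in\{i,i+1\}$, so $w=(x,y)$
satisfies $p\le y\le q$. If $x\ge i'$, then $u\reach w$. Otherwise $x\le i$,
and $w\reach v$.
\end{proof}

\section{From barrier reachability to dominance}\label{sec:offline}

We now process a known sequence of updates to a barrier graph $G$. A graph $H$
is an \emph{emulator of $G$ on $K\subseteq V$} if its vertex set contains $K$
and, for all $u,v\in K$, we have $u\reach v$ in $H$ if and only if $u\reach v$
in $G$. Lemma~\ref{lem:between} concerns only the reachability relation, so it
holds for the vertices of $K$ in every emulator. This lets us shrink any
emulator to almost the size of $K$.

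\begin{lemma}\label{lem:compress}
Let $G$ be a barrier graph and let $K$ be a set of $b\ge2$ of its vertices.
Given $K$ and an emulator $H$ of $G$ on $K$ of size $M$, we can compute in
$\Oh(M+b\log b)$ time an emulator of $G$ on $K$ of size $\Oh(b\log b)$.
\end{lemma}
\begin{proof}
Contract the strongly connected components of $H$ in linear time~\cite{Tarjan}.
Each component that meets $K$ is identified with one of its vertices in $K$,
which we call a \emph{terminal}.

Sort the resulting acyclic graph topologically by repeatedly removing a source.
Take a non-terminal source whenever there is one, and otherwise take the
$\prec$-smallest source. Then sort it a second time, with ``largest'' in place
of ``smallest''. Let $f(u)$ and $g(u)$ be the positions of $u$ in the two
orders. With the terminal sources kept in a heap, this takes $\Oh(M+b\log b)$
time. We claim that, for distinct terminals $u$ and $v$,
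\begin{equation}\label{eq:dom}
  u\reach v\quad\Longleftrightarrow\quad f(u)<f(v)\ \text{ and }\ g(u)<g(v).
\end{equation}

Both orders are topological, so it suffices to show that they disagree on any
two terminals $u\prec v$ of which neither reaches the other. Suppose that the
first run removes $v$ while $u$ is still present. At that moment, some source
$w$ of the remaining graph reaches $u$, and hence $w\ne v$. Since $v$ was
chosen, $w$ is a terminal and $u\prec v\prec w$. Lemma~\ref{lem:between} gives
$w\reach v$ or $v\reach u$. The former is impossible because $v$ is removed
before $w$, and the latter contradicts our assumption. Thus $f(u)<f(v)$.
Reversing $\prec$ does not change betweenness, so the same argument gives
$g(v)<g(u)$. This proves~\eqref{eq:dom}.

It remains to realize the relation~\eqref{eq:dom} by a small graph. Split the
set $P$ of terminals into a lower half $P_1$ and an upper half $P_2$ according
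to $f$. Create a directed path of new vertices $u^*$, one for each $u\in P$, in
order of increasing $g$. Add the edges $u\to u^*$ for $u\in P_1$ and
$v^*\to v$ for $v\in P_2$. This path links exactly the pairs
$(u,v)\in P_1\times P_2$ with $g(u)<g(v)$. Recurse on $P_1$ and $P_2$, down to
single terminals. Every pair of terminals is separated at some point, so the
linked pairs are exactly those in~\eqref{eq:dom}. That relation is transitive,
so longer paths add no further pairs. Each of the $\Oh(\log b)$ levels
contributes $\Oh(b)$ size and time. Finally, join each remaining vertex of $K$
to the terminal of its component by an edge in each direction.
\end{proof}

\begin{lemma}\label{lem:offline}
Let $G_1,\dots,G_m$ be barrier graphs, given by $G_1$ and a list of $m-1$
updates, each of which inserts or deletes one optional edge. In
$\Oh(n^3+m\log^2m)$ time, we can determine which of the $G_i$ have an
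$st$-path.
\end{lemma}
\begin{proof}
For an interval $I$ of indices, let $G_I$ be the barrier graph of the edges
common to all $G_i$ with $i\in I$. Let $E_I$ be the set of edges changed by the
$|I|-1$ updates between consecutive indices of $I$. Let $K_I$ consist of $s$,
$t$ and the endpoints of the edges in $E_I$, so that $|K_I|\le2|I|$. We halve
$\{1,\dots,m\}$ recursively, and compute for each resulting interval $I$ an
emulator $H_I$ of $G_I$ on $K_I$ of size $\Oh(|K_I|\log|K_I|)$. For $I=\{i\}$,
this is a graph of constant size that tells us whether $G_i$ has an $st$-path.

At the root, apply Lemma~\ref{lem:compress} with $H=G_I$, which has size
$\Oh(n^3)$. Now let $J$ be one half of $I$. The graph $G_J$ arises from $G_I$
by adding those edges of $E_I$ that are present throughout $J$. We find them by
sorting the updates within $I$ by edge, and we add them to $H_I$. The result is
an emulator of $G_J$ on $K_I$. Indeed, in either graph, a path between vertices
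of $K_I$ breaks at the added edges into old paths with both ends in $K_I$.
Since $K_J\subseteq K_I$, Lemma~\ref{lem:compress} now yields $H_J$.

Passing from $I$ to its two halves takes $\Oh(|I|\log|I|)$ time. Hence each of
the $\Oh(\log m)$ levels of the recursion takes $\Oh(m\log m)$ time.
\end{proof}

\section{Fréchet distance under transformation}\label{sec:trans}

Let $\trans$ be rationally parameterized with $k$ degrees of freedom. Call a
parameter $z\in\reals^k$ \emph{feasible} if
$\df{\pi,\tau_z(\sigma)}\le\delta$. By Lemma~\ref{lem:barrier}, this means that
$G(z)=G(\pi,\tau_z(\sigma))$ has no $st$-path. For each optional edge $e$, let
\[
  S_e=\{z\in\reals^k: e\text{ is absent from }G(z)\}
\]
be the set on which the predicate of $e$ holds. This predicate involves two
vertices of one curve and one segment of the other. Clearing denominators thus
shows that $S_e$ is simple. The set $S_e$ is also closed, because $\tau_z$ is
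continuous in $z$, the conditions in the predicate are closed, and its two
witnesses range over a compact set.

\begin{lemma}\label{lem:patch}
Let $1\le r\le k$ and let $X$ be a patch of dimension at most $r$. We can
decide in $\Oh(n^{3r}\log^2n)$ time whether $X$ contains a feasible parameter.
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=1$, identify $X$ with its injective projection
to a coordinate axis. Each set $X\cap S_e$ then consists of $\Oh(1)$ points and
intervals. Sort all their endpoints. They cut $X$ into $\Oh(n^3)$ points and
open intervals, on each of which $G(z)$ is constant. As we go through these
pieces in order, each optional edge changes $\Oh(1)$ times. We list the
$\Oh(n^3)$ changes one at a time, ordering simultaneous ones arbitrarily, and
apply Lemma~\ref{lem:offline}. We then read off the answers for those graphs in
the sequence that belong to pieces. This takes $\Oh(n^3\log^2n)$ time.

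Now let $r\ge2$. For each optional edge $e$, consider the simple set
\[
  X_e=X\cap S_e\cap\cl(X\setminus S_e).
\]
It is contained in $\cl Z\setminus Z$ for $Z=X\setminus S_e$. By
Fact~\ref{fact:sa}, it is therefore empty or of dimension less than $r$.
Partition every $X_e$ into $\Oh(1)$ patches. Recurse on all these patches and
on one sample point of $X$, and answer yes if some call does. The recursion has
depth at most $k$, so all sets keep constant complexity. There are $\Oh(n^3)$
calls, each taking $\Oh(n^{3(r-1)}\log^2n)$ time.

All the calls search subsets of $X$, so a positive answer is correct.
Conversely, suppose that $z\in X$ is feasible, and let
\[
  Y=X\cap\bigcap_{e\,:\,z\in S_e}S_e .
\]
For every $z'\in Y$, the graph $G(z')$ is a subgraph of $G(z)$, so $z'$ is
feasible. If $Y=X$, the sample point is feasible. Otherwise, $Y$ is a nonempty
proper closed subset of the connected space $X$, so it is not open in $X$. Some
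$z'\in Y$ then lies in the closure of $X\setminus Y$, which is the finite union
of the sets $X\setminus S_e$ with $z\in S_e$. For one of these edges $e$, we
get $z'\in\cl(X\setminus S_e)$ and hence $z'\in X_e$. In both cases, some
recursive call receives a feasible parameter.
\end{proof}

Applying Lemma~\ref{lem:patch} to $X=\reals^k$ proves our result.

\begin{theorem}\label{thm:main}
Let $\pi$ and $\sigma$ be polygonal curves in $\reals^d$ with $n$ vertices in
total, let $\delta\ge0$, and let $\trans$ be rationally parameterized with
$k\ge1$ degrees of freedom. Whether some $\tau\in\trans$ satisfies
$\df{\pi,\tau(\sigma)}\le\delta$ can be decided deterministically in
$\Oh(n^{3k}\log^2n)$ time. For translations in $\reals^2$, the running time is
$\Oh(n^6\log^2n)$.
\end{theorem}

In particular, the bounds $\Oh(n^{3k+4/3}\log^2n)$ and $\Oh(n^{7+1/3}\log^2n)$
of~\cite{BBHNW} follow.

\section{Conclusion}

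Searching for barriers turns every event into a single edge update, and two
topological sorts suffice to process these updates in polylogarithmic amortized
time. The running time is now within a factor $\Oh(\log^2n)$ of the
$\Oh(n^{3k})$ bound on the size of the arrangement used in earlier work.

Two questions suggest themselves. Can the exponent $3k$ be lowered, by an
algorithm that skips most combinations of predicates? And which other Fréchet
variants benefit from Lemma~\ref{lem:offline}? That lemma depends only on the
shape of the edges and not on the predicates that control them, so the discrete
Fréchet distance under translation~\cite{BKNgrid} is a natural candidate.

\end{document}
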